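# Uniform translation lengths in hierarchically hyperbolic groups by majority vote

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbott, Hagen, Petyt and Zalloum proved that, in a hierarchically hyperbolic group, a uniform power of every infinite-order element has uniformly positive translation length on one of the associated hyperbolic spaces. We give a short proof that uses only the axioms and the existence of coarse medians. Uniform undistortion of cyclic subgroups, an input to the original proof, becomes a corollary. We also give a direct proof of their companion theorem on injective spaces.

## 1. Introduction

For an isometry $g$ of a metric space $Y$, let $\tau_Y(g)=\lim_{k\to\infty} d(y,g^ky)/k$. For a domain $U$ of a hierarchically hyperbolic group (HHG), write $\tau_U$ for $\tau_{\mathcal CU}$. We reprove the main theorem of [AHPZ], which is Theorem 1.4 there.

**Theorem A.** *Let $(G,\mathfrak S)$ be an HHG. There are an integer $n\ge1$ and a constant $\tau_0>0$, depending only on $(G,\mathfrak S)$, such that for every infinite-order $g\in G$ there is $U\in\mathfrak S$ with $g^nU=U$ and $\tau_U(g^n)\ge\tau_0$.*

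**Previous work.** Durham, Hagen and Sisto [DHS1, DHS2] proved the non-uniform statement $\tau_U(g^n)>0$. The only proof of Theorem A that I know of is the one in [AHPZ]. It combines four ingredients.

1. The theorem of Haettel, Hoda and Petyt [HHP] that $G$ acts properly and coboundedly on an injective space. Another construction of such a space is given in [PZ].
2. Equivariant barycentres in injective spaces, which give a uniform lower bound on translation lengths in the word metric.
3. The Durham–Hagen–Sisto theory of the domains on which $g$ has unbounded orbits, including the non-uniform statement above.
4. A five-step argument transferring the bound from $G$ to a single domain. It uses uniform quasi-axes, the distance formula, bounded geodesic image and the passing-up lemma.

The recent flat torus theorem of Azuelos and Hagen [AH] gives finer information about abelian subgroups. Its proof also uses [HHP] and the distance formula.

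**What is new.** The statement is that of [AHPZ], and the proof is new. It uses none of ingredients 1–3, no quasi-axes and no distance formula. Beyond the basic properties listed in Section 2, it quotes only the fact that three points have a coarse median. That fact involves no group action, and ingredient 1 already depends on it.

The idea is to show that small translation lengths produce a point that many powers of $g$ move only a bounded distance. Partial realisation gives a point that is almost fixed in all domains of small period. In a domain of large period, a double count shows that all but boundedly many points of a long orbit segment have nearly the same projection, provided the domains of smaller depth are under control. A majority vote removes the exceptions. After one vote per depth, the point is almost fixed in every domain, so $g$ has finite order.

The choice of base point by partial realisation, and the idea of counting translates of a domain, come from [AHPZ, §4]. The new steps are the extremal choice of an orthogonal family, the double count and the vote.

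Section 5, which is independent of the rest, reproves the theorem of [AHPZ] on injective spaces without barycentres.

## 2. Background

We use the definition of an HHG from [BHS, Definition 1.1], with the conventions of [AHPZ, §3]. In particular, projections are single-valued, equivariant and coarsely surjective. Write $d_U(x,y)=d(\pi_U(x),\pi_U(y))$. We may assume that $G$ is infinite, so that $\mathfrak S\neq\emptyset$.

There are integers $E,c\ge1$ for which the following hold.

**(H1) Projections.** Each $\mathcal CU$ is a geodesic space with $E$-slim triangles, and $\pi_U\colon G\to\mathcal CU$ is $(E,E)$-coarsely Lipschitz.

**(H2) Relations.** Nesting $\sqsubseteq$ is a partial order on $\mathfrak S$ with a greatest element $S$. Orthogonality $\perp$ is symmetric and anti-reflexive, and $V\sqsubseteq U\perp W$ implies $V\perp W$. Chains have at most $c$ elements, and so do pairwise orthogonal sets (see [BHS, Lemma 2.1] for the latter). Domains that are neither $\sqsubseteq$-comparable nor orthogonal are *transverse*, written $U\pitchfork V$. If $U\sqsubsetneq V$ or $U\pitchfork V$, there is a nonempty set $\rho^U_V\subseteq\mathcal CV$ of diameter at most $E$.

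**(H3) Equivariance.** $G$ acts on $\mathfrak S$, preserving the relations. Each $a\in G$ induces isometries $\mathcal CU\to\mathcal C(aU)$, compatible with multiplication, such that $a\pi_U(x)=\pi_{aU}(ax)$ and $a\rho^U_V=\rho^{aU}_{aV}$.

**(H4) Partial realisation.** Let $\mathcal U$ be a pairwise orthogonal set, and choose $p_U\in\mathcal CU$ for each $U\in\mathcal U$. Then there is $x\in G$ such that, for all $U\in\mathcal U$,
$$d(\pi_U(x),p_U)\le E,\qquad d(\pi_V(x),\rho^U_V)\le E\ \text{ whenever } U\sqsubsetneq V\text{ or }U\pitchfork V.$$

**(H5) Large links.** For $W\in\mathfrak S$ and $x,y\in G$, there is a list of at most $E\,d_W(x,y)+E$ domains properly nested in $W$ such that every $V\sqsubsetneq W$ with $d_V(x,y)>E$ is nested in one of them.

**(H6) Uniqueness.** For each $C$, the set
$$K(C)=\{a\in G: d_V(1,a)\le C\text{ for all }V\in\mathfrak S\}$$
is bounded in the word metric, and hence finite.

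After enlarging $E$, we also have the following standard fact.

**(M) Medians.** For $x_1,x_2,x_3\in G$ there is $y\in G$ such that, for every $V$ and all $i\ne j$, the point $\pi_V(y)$ is within $E$ of a geodesic from $\pi_V(x_i)$ to $\pi_V(x_j)$.

This is the coarse median of [BHS, Theorem 7.3], obtained from Lemma 2.6 and the realisation theorem (Theorem 3.1) of that paper. It generalises the centroid of Behrstock and Minsky [BM].

Define $\operatorname{depth}(U)\in\{1,\dots,c\}$ to be the largest cardinality of a chain whose least element is $U$. Depth is $G$-invariant, and $V\sqsubsetneq U$ implies $\operatorname{depth}(V)>\operatorname{depth}(U)$.

## 3. Three lemmas

The first lemma is a variant of the usual quasi-centre argument in a hyperbolic space.

**Lemma 1.** *Let $h$ be an isometry of a geodesic space $Y$ with $E$-slim triangles, and suppose that $\tau_Y(h)<1/N$. Then some $p\in Y$ satisfies $d(p,h^ip)\le8E$ for all $0\le i\le N$.*

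*Proof.* Fix $o\in Y$ and put
$$F(y)=\sup_{k\in\mathbb Z}\big(d(y,h^ko)-|k|/N\big).$$
This function is nonnegative, and it is finite because $\tau_Y(h)<1/N$. Reindexing gives $F(h^iy)\le F(y)+1$ for $0\le i\le N$.

Choose $p$ with $F(p)\le\inf F+E$, and let $z$ be the midpoint of a geodesic $[p,h^ip]$. For any $u\in Y$, the point $z$ is within $E$ of $[u,p]\cup[u,h^ip]$, so
$$d(z,u)\le\max\{d(p,u),d(h^ip,u)\}-\tfrac12d(p,h^ip)+2E.$$
Apply this to every $u=h^ko$ to get
$$F(p)-E\le F(z)\le F(p)+1-\tfrac12d(p,h^ip)+2E.$$
Thus $d(p,h^ip)\le6E+2\le8E$. ∎

The second is a simple form of the passing-up lemma [BHS, Lemma 2.5].

**Lemma 2.** *Let $k\ge 0$ and $C\ge0$. Suppose that $d_W(x,y)\le C$ for all $W$ of depth at most $k$. Then at most $(EC+E)^k$ domains $V$ of depth $k+1$ satisfy $d_V(x,y)>E$.*

*Proof.* Start with the list $\{S\}$, and repeat the following operation $k$ times: replace each member $W$ of depth at most $k$ by the at most $EC+E$ domains that (H5) provides. At every stage, each $V$ being counted is nested in a member of the list. At the end there are at most $(EC+E)^k$ members, all of depth at least $k+1$. A domain of depth $k+1$ that is nested in such a member must equal it. ∎

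The third is the classical recursive majority-of-three vote. Call $y\in G$ a *majority point* of a list $x_1,\dots,x_{3^t}\in G$ if, for every domain $V$ and every closed ball $B(p,R)\subseteq\mathcal CV$,
$$\#\{i:\pi_V(x_i)\notin B(p,R)\}<2^t\quad\Longrightarrow\quad\pi_V(y)\in B(p,R+2Et).$$
By (H3), $ay$ is then a majority point of $ax_1,\dots,ax_{3^t}$ for every $a\in G$.

**Lemma 3.** *Every list of $3^t$ elements of $G$ has a majority point.*

*Proof.* For $t=0$ take $y=x_1$. For $t\ge1$, split the list into three equal blocks. Choose majority points $y_1,y_2,y_3$ of the blocks, and let $y$ be their median, as in (M).

Suppose that $B(p,R)$ misses $\pi_V(x_i)$ for fewer than $2^t$ indices. Then at least two blocks contain fewer than $2^{t-1}$ such indices each. So two of the points $\pi_V(y_j)$ lie in $B(p,R')$, where $R'=R+2E(t-1)$. By slimness, any geodesic joining them lies in $B(p,R'+E)$. By (M), $\pi_V(y)\in B(p,R'+2E)$. ∎

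## 4. Proof of Theorem A

We fix all constants before choosing $g$. For $0\le k<c$, put
$$C_0=10E,\qquad P_k=(EC_k+E)^k,\qquad C_{k+1}=2C_k+4EP_k.$$
Then, working downwards, put
$$N_c=|K(C_c)|,\qquad N_k=N_{k+1}+3^{P_k}.$$
Let $N=N_0$ and $q=N!$. We prove the theorem with $n=q^{c^2}$ and $\tau_0=1/N$.

Let $g$ have infinite order. Give each pairwise orthogonal set $\mathcal U\subseteq\mathfrak S$ the weight
$$w(\mathcal U)=\sum_{U\in\mathcal U}\operatorname{depth}(U)\le c^2.$$
Call $\mathcal U$ *admissible* if $g^{q^{w(\mathcal U)}}$ fixes each of its members. For example, $\{S\}$ is admissible. Choose an admissible $\mathcal U$ of maximal weight, and set $h=g^{q^{w(\mathcal U)}}$.

Since $g^n$ is a positive power of $h$, it suffices to find $U\in\mathcal U$ with $\tau_U(h)\ge1/N$. Suppose instead that $\tau_U(h)<1/N$ for all $U\in\mathcal U$.

Let $\mathcal D_k$ be the set of domains that are fixed by $h^q$ or have depth at most $k$. We prove the following for $k=0,\dots,c$.

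> $(\ast_k)$ There is $x\in G$ such that $d_V(x,h^ix)\le C_k$ for all $V\in\mathcal D_k$ and all $0\le i\le N_k$.

This gives a contradiction. Indeed, $\mathcal D_c=\mathfrak S$, so $(\ast_c)$ and (H3) place the $N_c+1$ distinct elements $x^{-1}h^ix$, $0\le i\le N_c$, in the set $K(C_c)$, which has only $N_c$ elements.

### Proof of $(\ast_0)$

For each $U\in\mathcal U$, let $p_U\in\mathcal CU$ be given by Lemma 1. Let $x$ be given by (H4) for these points. Let $V$ be a domain fixed by $h^q$.

If $V\in\mathcal U$, then $d_V(x,h^ix)\le E+8E+E=C_0$ for $0\le i\le N$.

Suppose that $V\notin\mathcal U$. If $V$ were orthogonal to every member of $\mathcal U$, we could add it to $\mathcal U$. If $V$ were nested in a member, we could replace that member by $V$. Either operation would give a pairwise orthogonal set of weight $w'\ge w(\mathcal U)+1$ whose members are all fixed by $h^q$. This set would be admissible, because $g^{q^{w'}}$ is a power of $h^q$. That contradicts maximality.

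Hence some $U\in\mathcal U$ satisfies $U\sqsubsetneq V$ or $U\pitchfork V$. Since $hU=U$, the same relation holds between $U$ and each $h^{-i}V$. By (H3) and (H4),
$$d\big(\pi_V(h^ix),\rho^U_V\big)=d\big(\pi_{h^{-i}V}(x),\rho^U_{h^{-i}V}\big)\le E\qquad\text{for all }i.$$
So $d_V(x,h^ix)\le3E\le C_0$.

### Proof that $(\ast_k)$ implies $(\ast_{k+1})$

Let $x$ be as in $(\ast_k)$, and write $P=P_k$ and $L=N_k$.

**Claim.** *For each $V\in\mathcal D_{k+1}$, some ball $B(z_V,C_k)\subseteq\mathcal CV$ misses $\pi_V(h^ix)$ for fewer than $2P$ indices $i\in\{0,\dots,L\}$.*

If $V\in\mathcal D_k$, take $z_V=\pi_V(x)$.

Otherwise $V$ has depth $k+1$ and is not fixed by $h^{N!}$. Since $L\le N$, the domains $h^{-i}V$ for $0\le i\le L$ are distinct. Form a graph on $\{0,\dots,L\}$ by joining $i$ and $j$ when $d_V(h^ix,h^jx)>E$. For each fixed $a\in\{1,\dots,L\}$ we have
$$d_V(h^ix,h^{i+a}x)=d_{h^{-i}V}(x,h^ax).$$
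By $(\ast_k)$, Lemma 2 applies to the pair $x,h^ax$. It shows that there are at most $P$ edges of the form $\{i,i+a\}$. The graph therefore has at most $LP$ edges on $L+1$ vertices, so some vertex $j$ has degree less than $2P$. Since $C_k\ge E$, the point $z_V=\pi_V(h^jx)$ proves the Claim.

Now let $y$ be a majority point of $x,hx,\dots,h^{3^P-1}x$. For $0\le i\le N_{k+1}$, the point $h^iy$ is a majority point of
$$h^ix,\ h^{i+1}x,\ \dots,\ h^{i+3^P-1}x,$$
and all these exponents lie in $\{0,\dots,L\}$. As $2P\le2^P$, the Claim gives
$$\pi_V(h^iy)\in B(z_V,C_k+2EP)\qquad\text{for all }V\in\mathcal D_{k+1}\text{ and }0\le i\le N_{k+1}.$$
Thus $d_V(y,h^iy)\le2C_k+4EP=C_{k+1}$. So $y$ satisfies $(\ast_{k+1})$, and Theorem A is proved. ∎

### Consequences

The proof in [AHPZ] yields the specific exponent $c!$. We recover it, together with uniform undistortion [AHPZ, Corollary 1.3]. The orthogonality argument below is as in [DHS1, §6].

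**Corollary.** *With $g$, $U$, $n$ and $\tau_0$ as in Theorem A,*
$$g^{c!}U=U,\qquad\tau_U(g^{c!})\ge\frac{c!\,\tau_0}{n},\qquad\tau_G(g)\ge\frac{\tau_0}{En}.$$

*Proof.* Let $V=g^iU$ be different from $U$. The two domains have equal depth, so neither is nested in the other. If they were transverse, then $g^n$, which fixes both, would preserve the bounded set $\rho^V_U$. This is impossible because $\tau_U(g^n)>0$.

So the $\langle g\rangle$-orbit of $U$ is pairwise orthogonal and has at most $c$ elements. Hence $g^{c!}U=U$, and $n\,\tau_U(g^{c!})=c!\,\tau_U(g^n)\ge c!\,\tau_0$. Finally, (H1) gives $\tau_U(g^n)\le E\,\tau_G(g^n)=En\,\tau_G(g)$. ∎

## 5. Injective spaces

An isometric action of $G$ on $X$ is *uniformly proper* if, for each $r$, the number of $a\in G$ with $d(x,ax)\le r$ is bounded independently of $x\in X$. An *$\varepsilon$-quasi-axis* of $g$ is a $\langle g\rangle$-invariant subset admitting an $\varepsilon$-coarsely surjective $(1+\varepsilon,\varepsilon)$-quasi-isometry from $\mathbb R$.

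**Theorem B** ([AHPZ, Theorem 1.2]). *Let $G$ act uniformly properly on an injective metric space $X$. Then $\tau_X$ has a uniform positive lower bound on infinite-order elements, and so does $\tau_G$ if $G$ is finitely generated. Every infinite-order element has an $\varepsilon$-quasi-axis for every $\varepsilon>0$.*

We use only that injective spaces are geodesic and *hyperconvex* [AP]: if $f\colon X\to\mathbb R$ satisfies $f(x)+f(y)\ge d(x,y)$ for all $x,y$, then some $p\in X$ satisfies $d(p,x)\le f(x)$ for all $x$.

The next lemma is proved with barycentres in [AHPZ, §2]. It also follows from [GV, Theorem 1] together with Lang's bicombing [L]. We instead apply the extremal-function argument of Isbell [I] and Dress [D] to a modified distance, in the spirit of the fixed point theorem in [L].

**Lemma 4.** *If $g$ is an isometry of an injective space $X$ and $\lambda>\tau_X(g)$, then $d(p,gp)\le\lambda$ for some $p\in X$.*

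*Proof.* Put
$$\Delta(x,y)=\sup_{k\in\mathbb Z}\big(d(x,g^ky)-\lambda|k|\big).$$
Then $\Delta$ is finite and symmetric, $\Delta\ge d$, and $\Delta(g^kx,y)\le\Delta(x,y)+\lambda|k|$.

Let $\mathcal F$ be the set of functions $f\colon X\to\mathbb R$ with $f(x)+f(y)\ge\Delta(x,y)$ for all $x,y$. It contains $d(o,\cdot)+\Delta(o,o)$ for any $o\in X$. Its members are nonnegative, and it is closed under infima of chains. By Zorn's lemma it has a minimal element $f$.

Let $f^*(x)=\sup_y(\Delta(x,y)-f(y))$. Then $f^*\le f$ and $(f+f^*)/2\in\mathcal F$, so $f=f^*$. In particular, $f(g^ky)\le f(y)+\lambda|k|$ for all $y$ and $k$.

Hyperconvexity gives $p$ with $d(p,\cdot)\le f$. Then $d(p,g^ky)-\lambda|k|\le f(y)$ for all $y$ and $k$, so $f(p)=f^*(p)\le0$. Hence $d(p,gp)\le f(gp)\le f(p)+\lambda\le\lambda$. ∎

*Proof of Theorem B.* Choose $M$ so that each point of $X$ is moved a distance at most $1$ by at most $M$ elements of $G$. If $\tau_X(g)<1/M$, then Lemma 4 gives a point moved at most $1$ by each of $g^0,\dots,g^M$, so $g$ has finite order. This gives the bound on $\tau_X$. The bound on $\tau_G$ follows because orbit maps are Lipschitz.

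Now let $g$ have infinite order, put $\tau=\tau_X(g)>0$, and let $\eta>0$. Choose $p$ with $\ell=d(p,gp)\in[\tau,\tau+\eta]$. Concatenating the translates of a geodesic $[p,gp]$ gives a $1$-Lipschitz map $\gamma\colon\mathbb R\to X$ with $\gamma(t+\ell)=g\gamma(t)$.

For $s\le t$, let $k=\lceil(t-s)/\ell\rceil$. Since $g^k$ moves every point at least $k\tau$,
$$d(\gamma(s),\gamma(t))\ge k\tau-(s+k\ell-t)\ge(t-s)-k\eta\ge(1-\eta/\tau)(t-s)-\eta.$$
For small enough $\eta$, the image of $\gamma$ is therefore an $\varepsilon$-quasi-axis. ∎
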